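\documentclass[pra,aps,amsmath,amssymb]{revtex4}
\newcommand{\aver}[1]{\left\langle #1 \right\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\mathcal D}
\begin{document}
\title{Berry--Robnik superposition of level sequences in a waveguide driven by a single random function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operator that propagates a wavefield over a finite segment of a random waveguide is studied in the high-frequency limit. The only randomness is one scalar Ornstein--Uhlenbeck function of range. Its strength and the length of the segment are arbitrary. KAM curves of the specific Poincar\'e map divide phase space into zones. We prove that the level sequences of different zones, chaotic ones included, are independent once their own local statistics are given, and that the sequence carried by the KAM curves is Poissonian. This gives the Berry--Robnik product formula, leaving undetermined only the statistics inside each chaotic zone. Without any assumption on those zones, the cumulative spacing distribution differs from the Poissonian one by at most the mean fraction of phase space not covered by KAM curves. Level repulsion is absent whenever these curves have positive area. The hypotheses are verified for the internal-wave perturbation of Makarov, Kon'kov and Uleysky, driven by such noise.
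\end{abstract}
\maketitle

Three conjectures relate level statistics to classical motion. Integrable motion should give Poissonian levels \cite{BT}, and fully chaotic motion should give those of random matrices \cite{BGS}. In a mixed phase space, each invariant component should contribute its own sequence, independently of the others \cite{Percival,BR}. The last statement, known as the Berry--Robnik law, is what allows one to read the size of the regular domain from a spectrum.

Makarov, Kon'kov and Uleysky \cite{MKU} brought these ideas to random media. They computed the eigenphases of the propagator over a segment of length $\tau$ in an ocean waveguide. At 200~Hz they found a crossover from Poissonian to Wigner-like spacings, accompanying the loss of stable domains of the specific Poincar\'e map \cite{MU}. Later work fitted such spectra to the Berry--Robnik law, with one Ornstein--Uhlenbeck process as the source of randomness \cite{MKUP}. These results are numerical. Rigorous results on spacings concern mainly integrable models: Poisson statistics for a lattice problem with a rough random boundary \cite{Sinai}, and pair correlations for integrable maps and for boxes \cite{Zelditch,KMW}. For KAM systems, the motion of levels under a perturbation has been used to prove scarring \cite{GH}. For chaotic ones, fluctuations have been controlled on scales much larger than the spacing \cite{Moy}.

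In this Letter we prove the superposition law for the parabolic wave equation itself, on the scale of the mean spacing. The mechanism is as follows. A single rough noise can be varied so as to imitate any smooth Hamiltonian on phase space. A variation of relative size $k_0^{-2}$, where $k_0$ is the wavenumber, then slides the level sequences of different zones past each other. Yet it changes the probability of the medium by a vanishing amount.

We first describe the rays. Their Hamiltonian is
\begin{equation}
H(z,p,m)=\frac{p^2}{2}+U(z)+\sum_{i=1}^d a_i(m)g_i(z),\qquad m=\mu(r),\quad 0\le r\le\tau .
\label{ham}
\end{equation}
Here $z$ is depth, $r$ is range, and $\mu$ is a stationary Ornstein--Uhlenbeck process. The $a_i$ are real analytic, with linearly independent derivatives $a_i'$. We consider only rays that remain in an open depth interval $J$, the water column. The boundaries are therefore replaced by a smooth continuation to $z\in\mathbb R$, such that $U''$, the $g_i$ and all their derivatives are bounded. Let $\mathcal V$ be the smallest linear space that contains the $g_i$ and is closed under $(f,h)\mapsto f'h'$. We assume that
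\begin{equation}
\mathcal V\ \text{and the constants span a dense subspace of}\ C^\infty(J).
\label{bracket}
\end{equation}
For a single profile $g_1=e^{-z/B}$ this is immediate, since $\mathcal V$ contains all positive powers of $g_1$. The model of \cite{MKU} is treated at the end.

Let $M_r$ be the ray flow from range $0$ to $r$. The specific Poincar\'e map is $M=M_\tau$. Take an annulus with smooth canonical coordinates $(I,\vartheta)$ whose images under $M^j$, $0\le j<q$, are disjoint. Suppose that
\begin{equation}
M^q(I,\vartheta)=(I,\vartheta+\omega(I)),\qquad |e^{ik\omega(I)}-1|\ge c|k|^{-\beta}\quad(k\ne0)
\label{kam}
\end{equation}
for all $I$ in a compact set $C$ without isolated points, with fixed $c,\beta>0$. We call the union of the curves $M^j\{I=I_*\}$, $0\le j<q$, a \emph{cycle} for each $I_*\in C$. The union of these cycles is a \emph{KAM set}. Such sets are supplied by the KAM theorem \cite{Poschel}, and $q>1$ describes island chains. Orbits are dense in a cycle, so two cycles coincide or are disjoint. The \emph{interior} of a cycle is the union of the $q$ discs it bounds. Interiors are invariant, and any two are nested or disjoint.

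A \emph{trapped domain} $\D$ is the interior of a cycle such that rays starting in $\overline\D$ stay in $J$. The same then holds for an open neighbourhood $\mathcal O$ of $\overline\D$. An \emph{elementary zone} is obtained from finitely many interiors contained in $\D$ by unions and differences. A \emph{zone} is a limit in area of elementary zones. Nothing is assumed about the motion inside it. A \emph{regular zone} is a countable union of KAM sets in $\D$. It is a zone, because the gaps of $C$ have their endpoints in $C$.

Two approximations will be used. First, disjoint zones can be approximated in area by elementary zones with disjoint closures. To achieve this, we remove the thin strip between each dividing cycle and a neighbouring cycle of its KAM set. Second, a regular zone can be approximated in area by a finite disjoint union of KAM sets, each lying in arbitrarily thin annuli. This follows by passing to compact subsets of the sets $C$ and discarding countably many points.

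A variation $w(r)$ of the noise acts on rays, to first order, through the function
\begin{equation}
f_w=\int_0^\tau w(r)\,\partial_mH(\cdot,\mu(r))\circ M_r\,dr .
\label{fw}
\end{equation}

\medskip\noindent\textbf{Lemma 1.} {\it For almost every $\mu$, the functions $f_w+\mathrm{const}$ with smooth $w$ are dense in $C^\infty(\mathcal O)$.}

\medskip\noindent\emph{Proof.} We use a pathwise form of the argument behind Norris's lemma \cite{Norris}. Put $\xi=\mu(r+\delta)-\mu(r)$. Almost surely $|\xi|^3=o(\delta)$ for every $r$, while $|\xi|/\delta$ is unbounded as $\delta\to0$ for almost every $r$. Fix such a path.

Let $\sigma$ be a distribution of compact support in $\mathcal O$ that annihilates the constants and all $f_w$. By the Hahn--Banach theorem it suffices to show that $\sigma=0$. Let $\sigma_r$ be its image under $M_r$, and let $\mathcal A$ be the space of smooth $h(z,p,m)$ with $\sigma_r(h(\cdot,\mu(r)))=0$ for all $r$. Then $\partial_mH\in\mathcal A$. For $h\in\mathcal A$, Taylor expansion at $m=\mu(r)$ gives
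\begin{equation}
0=\sigma_{r+\delta}(h)+\xi\,\sigma_{r+\delta}(\partial_mh)+\tfrac12\xi^2\sigma_{r+\delta}(\partial_m^2h)+O(|\xi|^3).
\label{taylor}
\end{equation}
The first term equals $\delta\,\sigma_r(\{h,H\})+o(\delta)$. Dividing by $\xi$ along a sequence with $|\xi|/\delta\to\infty$, we get $\sigma_r(\partial_mh)=0$ for almost all $r$, and then for all $r$ by continuity. Thus $\partial_m\mathcal A\subset\mathcal A$. The second and third terms of (\ref{taylor}) are therefore $o(\delta)$, whence $\{h,H\}\in\mathcal A$.

The functions $K$ with $\{\mathcal A,K\}\subset\mathcal A$ form a Lie algebra $\mathcal L$. It contains $H$ and is closed under $\partial_m$, by the Leibniz rule. At each $m$, every $g_i$ is a linear combination of the $\partial_m^kH$, $k\ge1$, because the $a_i'$ are analytic and independent. So $g_i\in\mathcal A\cap\mathcal L$. For functions of $z$ we have $\{\{f,H\},h\}=-f'h'$, and hence $\mathcal V\subset\mathcal A\cap\mathcal L$. By (\ref{bracket}), $\mathcal A$ contains every smooth $f(z)$. The identity
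\[
\{p^kf,H\}=p^{k+1}f'-kp^{k-1}f\,\partial_zH
\]
shows by induction that it contains every $p^kf(z)$. In particular $\sigma$ annihilates all polynomials, so $\sigma=0$. $\square$

\medskip
We now turn to waves. Put $\hbar=1/k_0$, and let $\hat G$ be the propagator from $r=0$ to $r=\tau$ of the parabolic equation $i\hbar\,\partial_r\Psi=\hat H\Psi$ in $L^2(\mathbb R)$. The trapped domain holds about $N=|\D|/2\pi\hbar$ modes, so the mean spacing of their eigenphases is $\Delta=2\pi/N$. To assign levels to a set $Z$, we weight each state by its Husimi mass in $Z$. Let $T_Z=(2\pi\hbar)^{-1}\int_Z|x\rangle\langle x|\,dx$, where $|x\rangle$ is a coherent state. For a smooth compactly supported $\varphi$, define
\begin{equation}
\nu_Z(\varphi)=\Tr\bigl[T_Z\,\varphi_\theta(\hat G)\bigr],\qquad
\varphi_\theta(e^{i\alpha})=\sum_{n\in\mathbb Z}\varphi\Bigl(\frac{\alpha-\theta+2\pi n}{\Delta}\Bigr).
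\label{nu}
\end{equation}
The observation point $\theta$ is uniform on the circle and independent of $\mu$. Thus $\nu_Z$ is a stationary random measure on the line, with mean density $|Z|/|\D|$. We show below that, for an elementary zone, it asymptotically counts the eigenphases of an almost invariant block of $\hat G$. In particular $\nu_\D$ counts the trapped levels.

Let $\D$, and a partition of it into a regular zone $Z_0$ and arbitrary zones $Z_1,\dots,Z_k$, be chosen measurably in $\mu$. They need only be defined on an event of positive probability, on which all averages $\aver{\cdot}$ are then conditioned. Write $v_i=|Z_i|/|\D|$ and $\nu_i=\nu_{Z_i}$. The joint laws of these quantities are tight, because the mean densities are bounded.

\medskip\noindent\textbf{Theorem.} {\it Assume (\ref{bracket}) and fix any $\tau>0$. In every limit in law of $(v_0,\dots,v_k,\nu_0,\dots,\nu_k)$ as $k_0\to\infty$, the $\nu_i$ are point processes with the following properties.

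(i) The joint law does not change when each $\nu_i$ is translated by its own arbitrary amount.

(ii) Given the $v_i$, the process $\nu_0$ is Poissonian with density $v_0$ and is independent of $\nu_1,\dots,\nu_k$.}

\medskip
Here is what this means for spacings. Let $E(s)$ be the limiting probability that an interval of length $s$ contains no trapped level. Let $\mathcal E_i(s)$ be the fraction of $x\in[0,L]$ for which $\nu_i$ has no point in $[x,x+s]$, in the limit $L\to\infty$. It exists by the ergodic theorem. By (i) we may average over the translations of each sequence separately. Together with (ii) this gives
\begin{equation}
E(s)=\Bigl\langle e^{-v_0s}\prod_{i=1}^k\mathcal E_i(s)\Bigr\rangle .
\label{product}
\end{equation}
The same averaging, applied to arbitrary bounded functionals, shows that the $\nu_i$ are conditionally independent given their ergodic components. Suppose that, given the $v_i$, each of $\nu_1,\dots,\nu_k$ has the statistics of the circular unitary ensemble, as conjectured for a single chaotic component. That process is ergodic, so $\mathcal E_i(s)=E_{\rm CUE}(v_is)$, and (\ref{product}) is the Berry--Robnik formula averaged over the areas.

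The following bounds need no conjecture. Let $F(s)=\int_s^\infty\rho(s',\tau)\,ds'$, where $\rho$ is the limiting ensemble-averaged distribution of trapped level spacings. Then
\begin{equation}
F(s)\le\aver{e^{-v_0s}},\qquad \sup_{s>0}|F(s)-e^{-s}|\le\aver{1-v_0}.
\label{bounds}
\end{equation}
To derive them, note that on the circle the gap probability is $N^{-1}\sum_a(s_a-s)_+$, where the $s_a$ are the spacings in units of $\Delta$. It is convex in $s$, so $F=-E'$ in the limit, at all but countably many $s$. Given $v_0=v$, the gap probability is $e^{-vs}E_1(s)$, where $E_1$ belongs to a process of density at most $1-v$. Hence $0\le-E_1'\le1-v$ and $1-(1-v)s\le E_1\le1$, so that
\[
ve^{-vs}[1-(1-v)s]\le e^{-vs}(vE_1-E_1')\le e^{-vs}.
\]
The right side exceeds $e^{-s}$ by at most $1-v$, since $x^v\le1-v+vx$. The left side falls below $e^{-s}$ by at most $(1-v)(1+vs)e^{-vs}\le1-v$. Averaging gives (\ref{bounds}).

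The proof of the theorem starts from two elementary estimates. Let $\aver{\cdot}_\theta$ denote the average over $\theta$. For a self-adjoint operator $B$ of trace class and a unit vector $\psi$,
\begin{align}
\aver{|\Tr B\varphi_\theta(\hat G)|}_\theta&\le N^{-1}\|\varphi\|_{L^1}\|B\|_1,\label{est1}\\
\aver{|(\psi,\varphi_\theta(\hat G)\psi)-\varphi_\theta(e^{i\alpha})|}_\theta&\le\|\varphi'\|_{L^1}\|(\hat G-e^{i\alpha})\psi\|.\label{est2}
\end{align}
The first follows from $\aver{|\varphi|_\theta}_\theta=\|\varphi\|_{L^1}/N$. For the second, integrate the bound $\aver{|\varphi_\theta(e^{i\alpha'})-\varphi_\theta(e^{i\alpha})|}_\theta\le\|\varphi'\|_{L^1}|\alpha'-\alpha|/2\pi$ against the spectral measure of $\psi$. By (\ref{est1}), a change of a zone by a small area, or of $T_Z$ by $o(N)$ in trace norm, has a small effect on $\nu_Z$.

Next we separate the randomness that fixes the rays from the randomness that moves the levels. Write
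\begin{equation}
\mu=\sqrt{1-t^2}\,\mu_0+t\mu_1,\qquad t=\hbar^{1/2},
\label{split}
\end{equation}
with independent copies $\mu_0,\mu_1$ of the noise. The paths $\mu$ and $\mu_0$ have the same law, and their difference tends to zero in probability. By Lusin's theorem, the zones of $\mu$ and $\mu_0$ differ by an area that tends to zero in probability. So we may use the zones, and the spacing $\Delta$, of $\mu_0$. Statements (i) and (ii) say that certain differences of the bounded functionals $\aver{\exp[-\sum\nu_i(\varphi_i)]}$, $\varphi_i\ge0$, tend to zero. Such statements can be integrated over $\mu_0$, against any bounded continuous function of the $v_i$. It is therefore enough to prove the theorem for a fixed $\mu_0$ satisfying Lemma 1. From now on $M$ and $f_w$ refer to $\mu_0$, and only $\mu_1$ and $\theta$ are random.

We use the standard Weyl calculus \cite{Zworski}, in the following form.
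\begin{enumerate}
\item[(a)] Conjugation by a propagator takes $\Op(b)$, with $b$ compactly supported, to an operator with a complete symbol expansion. Its symbol is $b$ composed with the ray map, up to $O(\hbar^2)$ when the Hamiltonian has no term of order $\hbar$ (Egorov's theorem).
\item[(b)] The calculus and the transport of supports remain valid for symbols varying on the scale $\varrho=\hbar^{1/4}$.
\item[(c)] A product of propagators whose ray map is the identity on an open annulus is, microlocally there, a phase factor times a pseudodifferential operator.
\item[(d)] For a smooth compactly supported symbol, its Weyl and coherent-state quantizations differ by $o(1/\hbar)$ in trace norm. The remainder in (a) obeys the same bound.
\end{enumerate}

Consider a KAM set, with $I$ normalized so that $2\pi I$ is the enclosed area. Its coordinates are the image of the polar canonical coordinates under a compactly supported Hamiltonian diffeomorphism of the plane. Let $W_0$ be the corresponding propagator. Put $\hat A=\Op((z^2+p^2)/2)$, with eigenvectors $e_n$ and eigenvalues $I_n=\hbar(n+1/2)$. For continuous paths $\mu'$ and $w$, let $\hat G_y$, $y\in\mathbb R^2$, be the propagator for the path $\sqrt{1-y_1^2}\,\mu_0+y_1\mu'+y_2w$. The next lemma is a version of the quantum Birkhoff normal form with parameters \cite{QBNF}.

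\medskip\noindent\textbf{Lemma 2.} {\it For each $I_*\in C$ there is a unitary operator $W_y=W_0W_y'$ with the following properties. The operator $W_y'$ is a finite product of factors $e^{-i\Op(b)/\hbar}$, where $b$ is real, compactly supported, polynomial in $(y,\hbar)$, and zero at $y=0$, $\hbar=0$. For any fixed $R$, if $|y|\le R\varrho^2$ and $|I_n-I_*|\le R\varrho$, then $\psi_n=W_ye_n$ satisfies
\begin{equation}
\|\hat G_y^q\psi_n-e^{i\Theta_n}\psi_n\|=O(\hbar^5),\qquad \Theta_n=\arg(\psi_n,\hat G_y^q\psi_n).
\label{quasi}
\end{equation}
All bounds are uniform in $I_*$.}

\medskip\noindent\emph{Proof.} Extend $\omega$ smoothly off $C$ as the angular mean of the increment of $\vartheta$, and let $S_0'=\omega$. A smooth function vanishing on $C$ vanishes there to infinite order. Hence, near the circle $I=I_*$, the ray map of $\hat G_y^q$ is the time-one map of $S_0(I)$ composed with a map that differs from the identity by $O(|y|)+O(|I-I_*|^\infty)$. The latter map preserves enclosed areas, so it has a single-valued generating function. Scaling that function represents it as the time-one map of a time-dependent Hamiltonian $Q$ of the same order of smallness.

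By (c), $W_0^*\hat G_y^qW_0$ differs near the circle from the product of the two corresponding propagators by a unitary pseudodifferential factor. By (a), the principal symbol of this factor Poisson-commutes with every function, so it is constant. The remaining terms can be absorbed into $Q$. We obtain, microlocally near the circle,
\begin{equation}
W_0^*\hat G_y^qW_0=e^{i\phi}\,e^{-iS(\hat A)/\hbar}\,\mathcal P(Q),
\label{nf}
\end{equation}
where $S=S_0$, $\phi$ is a number, and $\mathcal P(Q)$ is the time-one propagator of $\Op(Q)$.

Give $I-I_*$, $y$ and $\hbar$ the weights $1$, $2$ and $4$. Suppose that the Taylor expansion of $Q$ begins at weight $D\ge2$, as it does initially. Let $Q_D$ be the time average of its leading part, and $\overline Q_D$ the angular mean of $Q_D$. By (\ref{kam}) the equation
\[
b(\vartheta+\omega(I_*))-b(\vartheta)=Q_D-\overline Q_D
\]
has a smooth solution of weight $D$, which we cut off outside the annulus. Conjugate (\ref{nf}) by $e^{-i\Op(b)/\hbar}$ and add $\overline Q_D$ to $S$. The Moyal bracket of terms of weights $D$ and $D'$ has weight at least $D+D'-1$. Also, $S$ generates a rotation by $\omega(I_*)$ up to terms of positive weight. So the result again has the form (\ref{nf}), with $Q$ of weight at least $D+1$. No terms arise at $y=0$, $\hbar=0$, where $Q$ is flat.

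All these flows change $I$ by $O(\varrho^2)$. By (b), a symbol of weight $D$ has norm $O(\varrho^D)$ on the vectors concerned. Stopping at $D=24$ gives $\|(\mathcal P(Q)-1)e_n\|=O(\varrho^{24}/\hbar)=O(\hbar^5)$. $\square$

\medskip
Lemma 2 makes each cycle a barrier for waves. Put $P=W_y\mathbf 1(\hat A\le I_*)W_y^*$. The $\psi_n$ with $|I_n-I_*|\le2\varrho$ are fewer than $1/\hbar$ in number and obey (\ref{quasi}). The ray map and its inverse take the disc $I\le I_*-\varrho$ into the disc $I\le I_*-\varrho/2$. So by (b), $\hat G_y^{\pm q}$ takes the span of the lower $\psi_n$ into the range of $P$, up to $O(\hbar^\infty)$. Consequently $\|[\hat G_y^q,P]\|=O(\hbar^4)$, and $\sum_{j<q}\hat G_y^jP\hat G_y^{-j}$ commutes with $\hat G_y$ to the same accuracy.

This sum is microlocally the identity inside the cycle and zero outside. Since distinct cycles are disjoint, these sums multiply like the indicators of the interiors, up to $O(\hbar^\infty)$. The indicator of an elementary zone $Z$ is an integer combination of such indicators. The same combination of the sums is therefore within $O(\hbar^\infty)$ of an orthogonal projector $P_Z$. It is microlocalized in $\overline Z$ and satisfies
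\begin{equation}
\|[\hat G_y,P_Z]\|=O(\hbar^4),\qquad \|P_Z-T_Z\|_1=o(N).
\label{proj}
\end{equation}
The second bound follows from (d) by approximating the indicators in $L^1$ by smooth functions.

Diagonalizing the unitary part of the block $P_Z\hat G_yP_Z$ gives an orthonormal basis $\chi_a$ of the range of $P_Z$ and phases $\alpha_a$ with $\|(\hat G_y-e^{i\alpha_a})\chi_a\|=O(\hbar^4)$. These phases are the levels of $Z$. By (\ref{est1}), (\ref{est2}) and (\ref{proj}),
\begin{equation}
\Bigl\langle\Bigl|\nu_Z(\varphi)-\sum_a\varphi_\theta(e^{i\alpha_a})\Bigr|\Bigr\rangle_\theta\to0 .
\label{count}
\end{equation}
Hence every limit of $\nu_Z$ is a point process, and by approximation the same holds for any zone.

We can now prove (i), for any finite family of disjoint zones. By (\ref{est1}) we may assume that they are elementary and have disjoint closures. Fix numbers $c_i$ and $\epsilon>0$. Lemma 1 gives a smooth $w$ and a constant $c$ such that
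\[
|f_w+c-c_i|\le\epsilon\quad\text{in a neighbourhood of }\overline Z_i\text{, for each }i.
\]
Fix $\mu_1$, and let $\hat G'$ be the propagator for the path $\mu+\hbar^2w$. Duhamel's formula gives, in operator norm,
\begin{equation}
\hat G'=\hat G(1-i\hbar\hat f)+O(\hbar^2),\qquad
\hat f=\int_0^\tau w(r)\,\hat G(r)^*\,\partial_mH\,\hat G(r)\,dr,
\label{duhamel}
\end{equation}
where $\hat G(r)$ propagates from $0$ to $r$. Since $\mu\to\mu_0$, Egorov's theorem yields $\|(\hat f+c-c_i)P_{Z_i}\|\le\epsilon+o(1)$. So the basis vectors of the zone $Z_i$, constructed for $\hat G$, satisfy
\[
\|(\hat G'-e^{i[\alpha_a-\hbar(c_i-c)]})\chi_a\|\le(\epsilon+o(1))\hbar .
\]
There are $O(1/\hbar)$ of them. By (\ref{est1}), (\ref{est2}) and (\ref{count}), the measure $\nu_i$ for $\hat G'$ equals that for $\hat G$ translated by $(c-c_i)\hbar/\Delta$, with mean error $O(\epsilon)+o(1)$ on each test function. The constant in $O(\epsilon)$ does not depend on $w$ or $\mu_1$. The ratio $\hbar/\Delta=|\D|/4\pi^2$ is constant, and the common translation due to $c$ is absorbed in $\theta$.

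On the other hand, adding $\hbar^2w$ to $\mu$ amounts to adding $\hbar^{3/2}w$ to $\mu_1$. Smooth functions belong to the Cameron--Martin space of the Ornstein--Uhlenbeck process. So this changes the law of $\mu_1$ by $O(\hbar^{3/2})$ in total variation, and $\hat G'$ and $\hat G$ have the same limiting statistics. Letting $\epsilon\to0$ proves (i), since the $c_i$ are arbitrary.

For (ii) we must also exclude clustering among the regular levels.

\medskip\noindent\textbf{Lemma 3.} {\it Let $Z\subset\D$ be a KAM set whose annuli lie in a compact subset of $\mathcal O$, and put $v=|Z|/|\D|$. Every limit of $\nu_Z$ has density $v$, and for $\varphi\ge0$ its points $x_a$ satisfy}
\begin{equation}
\Bigl\langle\sum_{a\ne b}\varphi(x_a)\varphi(x_b)\Bigr\rangle\le v^2\Bigl(\int\varphi\Bigr)^2 .
\label{pair}
\end{equation}

\noindent\emph{Proof.} Apply Lemma 1 to a function equal to $I$ on the annulus and to zero on its other $q-1$ images, shrinking the annulus slightly. We obtain $w$ such that the angular mean $\bar f(I)$ of $\sum_{j<q}f_w\circ M^j$ has $\bar f'\ge1/2$. Write $\mu_1=\mu'+\gamma w$, where $\gamma$ is a Gaussian variable independent of $\mu'$. Fix $\mu'$, restrict to $|\gamma|\le R$, and use Lemma 2 with $y=(t,t\gamma)$.

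Divide the action axis into cells of length $\varrho$. Keep those that meet $C$, and choose $I_*\in C$ in each. Their total length tends to $|C|$. In each cell keep the $n$ for which $I_n$ is at least $\hbar^{3/8}$ away from the ends. The number of retained indices is $(1+o(1))vN/q$.

Since $\|W_y'^*\hat AW_y'-\hat A\|=O(t)$ and $t\ll\hbar^{3/8}$, each $W_y'e_n$ lies, up to $o(1)$, in the spectral subspace of $\hat A$ for its cell. These vectors are orthonormal, and their number is $1-o(1)$ times the dimension of that subspace. The two projectors thus differ by $o(\varrho/\hbar)$ in trace norm. Summing over cells and using (d), we find that $\sum_n\sum_{j<q}\hat G^j|\psi_n\rangle\langle\psi_n|\hat G^{-j}$ differs from $T_Z$ by $o(N)$ in trace norm.

This operator is also the sum of $|\psi_{nl}\rangle\langle\psi_{nl}|$, where
\[
\psi_{nl}=q^{-1/2}\sum_{j<q}e^{-ij\alpha_{nl}}\hat G^j\psi_n,\qquad \alpha_{nl}=\frac{\Theta_n+2\pi l}{q},\quad 0\le l<q .
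\]
The $\psi_{nl}$ have norm $1+O(\hbar^\infty)$, because the annuli are disjoint, and $\|(\hat G-e^{i\alpha_{nl}})\psi_{nl}\|=O(\hbar^5)$. So $\nu_Z$ counts the phases $\alpha_{nl}$ in the sense of (\ref{count}).

Now differentiate $\Theta_n$ in $\gamma$. We have $\partial_\gamma\hat G=-i(t/\hbar)\hat G\hat f$ and $\|\partial_\gamma\psi_n\|=O(t/\hbar)$. With (\ref{quasi}) this gives
\[
\partial_\gamma\Theta_n=-\frac t\hbar\Bigl(\psi_n,\sum_{j<q}\hat G^{-j}\hat f\hat G^j\psi_n\Bigr)+O(\hbar^4).
\]
For a smooth symbol, the diagonal element $(e_n,\Op(b)e_n)$ is the angular mean of $b$ at $I_n$, up to $O(\hbar^2)$. By (a), the scalar product above is therefore $\bar f(I_n)+\kappa(I_n)+O(\hbar^2)$. Here $\kappa$ depends on the cell and on $\gamma$, and is $O(t)$ together with its $I$-derivative. Within one cell we use the bound on the derivative. For different cells we use $|I_n-I_{n'}|\ge\hbar^{3/8}\gg t$. In both cases, uniformly for $n\ne n'$,
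\begin{equation}
\partial_\gamma(\Theta_n-\Theta_{n'})=-(1+o(1))\Lambda_{nn'},\qquad
\Lambda_{nn'}=\frac t\hbar[\bar f(I_n)-\bar f(I_{n'})],\qquad |\Lambda_{nn'}|\ge\frac{t|n-n'|}2 .
\label{speed}
\end{equation}

On the event $|\gamma|\le R$, the density of $\Theta_n-\Theta_{n'}$ modulo $2\pi$ is thus a Riemann sum of the Gaussian density, with mesh $(1+o(1))2\pi/|\Lambda_{nn'}|$. It is at most $(2\pi)^{-1}[1+o(1)+O(|\Lambda_{nn'}|^{-1})]$. If this difference were exactly uniform, the ordered pair $(n,n')$ would contribute $(q/N)^2(\int\varphi)^2$ to the left side of (\ref{pair}). Pairs with $n=n'$ contribute nothing, since their phases are at least $2\pi/q$ apart. Finally,
\[
N^{-2}\sum_{n\ne n'}|\Lambda_{nn'}|^{-1}=O\bigl(\hbar t^{-1}\ln(1/\hbar)\bigr)\to0 .
\]
So (\ref{pair}) holds asymptotically for each $\mu'$ on $|\gamma|\le R$, with a bound independent of $\mu'$ and $R$.

To pass to the limit, apply this bound to $\min\{K,[\nu_Z(\varphi)^2-\nu_Z(\varphi^2)]_+\}$, let $R\to\infty$, integrate over $\mu'$, and let $K\to\infty$. The same second-moment bound shows that truncating $\nu_Z(\varphi)$ at $K$ lowers its mean by $O(1/K)$ asymptotically. Hence no density is lost. $\square$

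\medskip
The rest follows the classical argument for superpositions of sparse point processes \cite{DVJ}, with (i) in place of independence. Approximate $Z_0$ by disjoint KAM sets with area fractions $u_j\le\eta$, and pass to a subsequence along which their processes $\zeta_j$ also converge. Fix $\varphi\ge0$, put $h=1-e^{-\varphi}$, and let $\Xi=\exp[-\sum_{i\ge1}\nu_i(\varphi_i)]$. By (i),
\[
\Bigl\langle\Xi\prod_je^{-\zeta_j(\varphi)}\Bigr\rangle=\Bigl\langle\Xi\prod_jX_j\Bigr\rangle,\qquad
X_j=\frac1L\int_0^Le^{-\zeta_j(\varphi(\cdot-x))}dx .
\]
For any configuration of points,
\[
0\le e^{-\zeta(\varphi)}-1+\zeta(h)\le\tfrac12\sum_{a\ne b}h(x_a)h(x_b).
\]
Let $h_L$ be the average of the translates of $h$ over $[0,L]$. By Lemma 3, $X_j$ differs from $1-\zeta_j(h_L)$ by $O(u_j^2)$ in mean. By the same lemma, $\zeta_j(h_L)$ has mean $u_j\int h$ and variance at most $u_j\int h_L^2$, which tends to zero as $L\to\infty$. Therefore
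\[
\Bigl\langle\Xi\prod_je^{-\zeta_j(\varphi)}\Bigr\rangle=\aver\Xi\prod_j\Bigl(1-u_j\int h\Bigr)+O(\eta).
\]
Refining the approximation of $Z_0$, we obtain $\aver{\Xi e^{-\nu_0(\varphi)}}=\aver\Xi\exp(-v_0\int h)$. This is (ii), and the theorem is proved.

As an example, take the ocean waveguide of \cite{MKU}. With the thermocline depth as the unit of length, its perturbation is
\begin{equation}
\frac{\delta c}{c_0}=\varepsilon ze^{-2z}\sin[\pi(ue^{-z}+\mu)]\,\mu,\qquad u>0 .
\label{ocean}
\end{equation}
It has the form (\ref{ham}) with $a_1=\varepsilon m\sin\pi m$, $a_2=\varepsilon m\cos\pi m$ and
\[
g=g_1+ig_2=ze^{-2z}\exp(i\pi ue^{-z}).
\]
In \cite{MKU} the spectrum of $\mu$ decays as $k_r^{-2}$ within a finite band. The Ornstein--Uhlenbeck process has the same decay without the cutoff.

We verify (\ref{bracket}) by regarding $g_1,g_2$ as analytic functions on the whole line. The use of the vector fields $h'\partial_z$ is borrowed from control theory \cite{BP}, and that of flows to produce step functions from approximation theory \cite{LLS}. Let $\sigma$ be a compactly supported distribution annihilating $\mathcal V$ and the constants. For a real combination $h$ of $g_1,g_2$, the field $X=h'\partial_z$ is complete: its zeros accumulate at $-\infty$, and it is bounded towards $+\infty$. For $f\in\mathcal V$, the function $\lambda\mapsto\sigma(f\circ e^{\lambda X})$ is analytic, and its derivatives $\sigma(X^kf)$ at zero vanish. So every image of $\sigma$ under the group generated by these flows also annihilates $\mathcal V$.

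This group preserves order on the line. It is transitive, because
\[
|g'|^2=e^{-4z}[(1-2z)^2+\pi^2u^2z^2e^{-2z}]>0 .
\]
To the right of its last critical point, $g_2$ decreases. We can move the support of $\sigma$ there, contract it towards that point by the flow of $g_2'\partial_z$, and then carry it into an arbitrarily small neighbourhood of any chosen point.

Choose a local minimum $z_*$ of $g_2$ whose adjacent critical points $z_-<z_*<z_+$ are negative. Since $|g|$ is monotone for $z<0$, one of $f=g_1,g_2$ has $f(z_-)\ne f(z_+)$. With $X=g_2'\partial_z$, the functions $f\circ e^{\lambda X}$ converge boundedly on $(z_-,z_+)$, as $\lambda\to\infty$, to a function with a single nonzero step at $z_*$. The field $g_1'\partial_z$ does not vanish at $z_*$, so its flow is a translation in a local coordinate $x$, with $x(z_*)=0$.

Arrange that $\sigma$ is supported in $|x|<\delta$, with $\delta$ small. It annihilates all translates of $f\circ e^{\lambda X}$ by less than $2\delta$. It therefore annihilates their convolutions with any smooth function supported in $|x|<2\delta$, and in the limit the convolutions of the step. Together with the constants, these give all smooth functions on the support of $\sigma$. Thus $\sigma=0$, and (\ref{bracket}) holds for every $u>0$.

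Formulas (\ref{product}) and (\ref{bounds}) therefore apply to (\ref{ocean}) at every range. The unperturbed profile of \cite{MKU} is a Morse well, whose frequency is a nonconstant linear function of the action. The KAM theorem \cite{Poschel} then provides a trapped domain and a regular zone whenever $\max|\delta c|$ is small enough, and $v_0\to1$ as this maximum tends to zero. For fixed $\tau$ and weak perturbation, (\ref{bounds}) gives the Poissonian end of the crossover. For any $\tau$ and $\varepsilon$, realizations with small $\max|\mu|$ have positive probability. When they are included, $\aver{v_0}>0$, and the fraction of spacings below $s$ is at least $\aver{v_0}s+O(s^2)$. The high-frequency limit is then not the Wigner distribution.

The theorem also restricts the nearly degenerate levels reported in \cite{MKU}. In the limit, levels of different zones never coincide, by (i), and neither do two regular levels, by (ii). This includes the islands born in bifurcations. A degeneracy peak that survives as $k_0\to\infty$ must thus originate inside a single non-regular zone. We do not determine whether such a peak exists.

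In summary, we have shown that one scalar noise suffices to make the level sequences of dynamically separated zones superpose as Berry and Robnik proposed. The regular sequence is Poissonian, and its weight is the area of the KAM curves of the specific Poincar\'e map. Three questions remain open. We have not proved random-matrix statistics inside a chaotic zone. The argument does not separate components that are not divided by KAM curves. It also gives no rate of convergence in $k_0$, which would be needed for a quantitative comparison at a few hundred hertz.

\end{document}
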